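\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hscale=0.72,vscale=0.78,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
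\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dlog}{dlog}

\title{Optimal Destabilization of Fano Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that if the optimal destabilizing divisor of a Fano complete
intersection is centered in the smooth locus, then its largest weight occurs
fewer times than the dimension of its center. The dimension, codimension and
degrees are arbitrary.
\end{abstract}
\maketitle

\section{Introduction}

A Fano manifold carries a K\"ahler--Einstein metric exactly when it is
K-polystable in the sense of \cite{Tia97,Don02}. This condition is hard to
check even for the simplest Fano manifolds. A folklore conjecture predicts that
all smooth Fano complete intersections are K-stable, apart from linear spaces
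and quadrics (see \cite[Conjectures 1.1 and 1.2]{CDG26} and
\cite[Problem 6]{XZ26a}). For hypersurfaces of dimension $n$ and index $r$, it
is known when $r=1$ \cite{Fuj19b}, when $r=2$ \cite{AZ22}, and when $n\geq r^3$
\cite{AZ23}. It is also known for cubics and quartics (see
\cite{LX19,Liu22,LX26} and the references in \cite{LX26}). In higher
codimension the known cases include intersections of two quadrics \cite{AGP06}
and complete intersections of index one and large dimension \cite{Zhu20}.
Campo, DeVleming, and Duarte Guerreiro \cite{CDG26} settled the general member
of each family. Their proof rests on the theorem of Liu and Zhu \cite{LZ22} on
finite quotients, later extended by Zhuang \cite{Zhu21}.

An arbitrary member has no symmetry, but it has a substitute for one. If $X$ is
K-unstable, then some prime divisor $E$ over $X$ computes the stability
threshold $\delta(X)$ \cite{LXZ22}. We deform $E$ by the translations of the
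ambient space, and obtain restrictions on it that hold in every multidegree.
We do not prove the conjecture. Remark \ref{rem:gap} describes the case that
our method leaves open. The ground field is $\bC$.

A \emph{Fano complete intersection} will mean a klt variety
$X\subset\bP^{N-1}$ of dimension $n\geq1$, cut out by a regular sequence of
$c\geq1$ forms $f_1,\dots,f_c$ of degrees $d_j\geq2$, with
$r:=N-\sum d_j>0$. We put
\[
\bar d:=\frac{\sum_j(d_j-1)}{\sum_j(1-1/d_j)},
\]
a weighted mean of the degrees. A prime divisor $E$ over the smooth locus
$X_{\sm}$ has \emph{weights} $b_1\geq\dots\geq b_n\geq0$, whose sum is
$A_X(E)$ (Definition \ref{defn:weights}). For a weighted blow-up they are the
usual weights, followed by zeros. We write $\nu(E)$ for the number of indices
$i$ with $b_i=b_1$.

\begin{theorem}\label{thm:main}
Let $X$ be a K-unstable Fano complete intersection. Let $E$ be a prime divisor
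over $X$ computing $\delta(X)$, whose center $Z$ is contained in $X_{\sm}$.
Put $\epsilon:=\min\{\ord_E(I_Z),\,b_1/2\}$. Then
\begin{enumerate}
\item $\nu(E)<\dim Z$, and more precisely
\[
\sum_{i=1}^n\max\Big\{0,\,1-\frac{b_1-b_i}{\epsilon}\Big\}
<\dim Z-\frac{(1-\delta(X))\,r}{2};
\]
\item $A_X(E)<rb_1/\bar d$.
\end{enumerate}
\end{theorem}

Both parts depend on the following extension theorem. It says that the
filtration defined by $E$ extends to the ambient space with no more loss in
the normal directions than already occurs in the tangent directions.

\begin{theorem}\label{thm:ext}
Let $X$ and $E$ be as in Theorem \ref{thm:main}. Every nonzero
$g\in H^0(X,\cO_X(k))$ extends to a form $\tilde g$ of degree $k$ on
$\bP^{N-1}$ such that, for all $j\geq0$, each partial derivative of $\tilde g$
of order $j$ vanishes along $E$ to order at least $\ord_E(g)-jb_1$.
\end{theorem}

In particular the valuative criterion need only be checked on a restricted
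class of divisors.

\begin{cor}\label{cor:crit}
A smooth Fano complete intersection $X$ is K-semistable if and only if
$A_X(E)\geq S(-K_X;E)$ for every prime divisor $E$ over $X$ with
\[
\nu(E)<\dim c_X(E)\qquad\text{and}\qquad A_X(E)<rb_1/\bar d.
\]
\end{cor}

As an application, we show that few hyperplanes can attain the largest weight.

\begin{theorem}\label{thm:hyperplanes}
Let $X$ be a smooth Fano complete intersection. Suppose that $\delta(X)<1$ is
computed by $E$, with center $Z$. Then the linear forms $\ell$ with
$\ord_E(\ell)\geq b_1$ form a space of dimension at most $\nu(E)$. Their common
zero locus is transverse to $X$ at a general point of $Z$.
\end{theorem}

Several ingredients are borrowed. We pass from $X$ to a pair on $\bP^{N-1}$
with critical coefficients, as was done for hypersurfaces in
\cite[Section 5]{LZ22}. The use of bases compatible with two filtrations,
together with inversion of adjunction, is due to Abban and Zhuang \cite{AZ22}.
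Zhuang \cite{Zhu21} applied the connectedness of non-klt loci to destabilizing
centers. Orders of differential forms along valuations are studied in
\cite{Tem16}, and are used in K-stability in \cite{XZ26b}. What we add is a pair
of operations on valuations, one using a linear form and one using a derivation
of degree $-1$. Neither increases the difference between the log discrepancy
and the expected vanishing order. They can be combined without lowering the
orders of the equations of $X$.

Section \ref{sec:prelim} recalls the facts on valuations and stability
thresholds that we need. Section \ref{sec:var} introduces the two operations
and the inequality on $\bP^{N-1}$ against which they are tested. Theorems
\ref{thm:main} and \ref{thm:ext} and Corollary \ref{cor:crit} are proved in
Section \ref{sec:proofs}. Section \ref{sec:appl} contains the proof of Theorem
\ref{thm:hyperplanes} and an example.

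\section{Preliminaries}\label{sec:prelim}

We write $P=\bC[x_1,\dots,x_N]$, $\bP=\bP^{N-1}$, $I=(f_1,\dots,f_c)$ and
$R=P/I$. The hyperplane class is $H$, and $N_k=\dim P_k$. Centers of valuations
are closed subvarieties. A bar denotes the initial form in an associated
graded ring.

\subsection{Valuations and weights}\label{sec:weights}

Let $L$ be a function field of transcendence degree $m$. A valuation $w$ of $L$
is \emph{divisorial} if it is a nonnegative rational multiple of $\ord_F$ for a
prime divisor $F$ on a model of $L$. The trivial valuation is allowed.
Restrictions to subfields, and Gauss extensions with rational weights, of
divisorial valuations are divisorial.

The forms with logarithmic poles at the generic point of $F$ form a lattice in
$\Omega^1_L$ over the valuation ring. In characteristic zero, the forms
$\dlog g_1,\dots,\dlog g_m$ are a basis of this lattice if and only if
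$\bar g_1,\dots,\bar g_m\in\gr_wL$ are algebraically independent. For a
$p$-form or a $p$-vector $\tau$, let $w(\tau)$ be the least value of its
coefficients in the induced basis. For a derivation $\xi$ we have
\[
w(\xi)=\min_{g\neq0}\big(w(\xi g)-w(g)\big),
\]
and it suffices to let $g$ run over a subring with fraction field $L$. If a top
form $\Omega$ generates the canonical sheaf of a smooth model at the generic
point of the center of $w$, then $w(\Omega)$ is the log discrepancy of $w$.

\begin{lemma}\label{lem:fibre}
Let $L=L'(y_1,\dots,y_p)$ be purely transcendental over $L'$, and let
$\xi_i=\partial/\partial y_i$. Let $\Omega=\Omega'\wedge dy_1\wedge\dots\wedge
dy_p$, where $\Omega'$ is a nonzero top form of $L'$. If $w$ is divisorial on
$L$ and $w'=w|_{L'}$, then
\[
w(\Omega)=w'(\Omega')-w(\xi_1\wedge\dots\wedge\xi_p).
\]
\end{lemma}

\begin{proof}
The contraction of $\Omega$ with $\xi_1\wedge\dots\wedge\xi_p$ is $\pm\Omega'$.
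Hence $w(\Omega')=w(\Omega)+w(\xi_1\wedge\dots\wedge\xi_p)$. Algebraically
independent homogeneous elements of $\gr_{w'}L'$ remain so in $\gr_wL$. A
logarithmic basis for $w'$ therefore extends to one for $w$, and
$w(\Omega')=w'(\Omega')$.
\end{proof}

\begin{defn}\label{defn:weights}
Let $w$ be a divisorial valuation over a variety $V$ that is smooth at the
generic point of its center. Then $\Omega^1_V$ generates a sublattice of the
logarithmic lattice. The \emph{weights} $b_1\geq\dots\geq b_{\dim V}\geq0$ of
$w$ are the values of the elementary divisors of this inclusion.
\end{defn}

Thus $A_V(w)=\sum b_i$. The least value of $w$ on $p$-vectors that are regular
at the generic point of the center is $-(b_1+\dots+b_p)$.

\subsection{Expected vanishing orders}\label{sec:sigma}

Let $G=\bigoplus_{k\geq0}G_k$ be a finitely generated graded domain with
$\dim G_k=N_k$. It will be either $P$ or a degeneration of $P$. A valuation $w$
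of $\Frac G$ is \emph{homogeneous} if $w(\sum g_k)=\min w(g_k)$ for
$g_k\in G_k$. It may take negative values on $G$. For a subspace $U\subset G_k$
we write $w(U)=\min_{g\in U}w(g)$. Put
\[
S_k(w):=\frac{1}{kN_k}\max\sum_i w(g_i),\qquad
\sigma(w):=N\lim_k S_k(w).
\]
The maximum is over all bases $(g_i)$ of $G_k$, and it is attained by the bases
compatible with the filtration defined by $w$. The limit is over sufficiently
divisible $k$, and it exists by \cite{BC11}. The same definition applies to any
linearly bounded multiplicative filtration. We use three standard facts.

\begin{enumerate}
\item[(F1)] Two filtrations of a finite-dimensional vector space have a common
compatible basis (see \cite{AZ22}).
\item[(F2)] $\sum_{j\geq1}N_{k-j}=kN_k/N$.
\item[(F3)] For sufficiently divisible $l$, let $w_l$ be the filtration of
$\bigoplus_kG_{kl}$ generated by $w|_{G_l}$. Then $\sigma(w_l)\to\sigma(w)$
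(see \cite{BC11,BoJ21}).
\end{enumerate}

For a homogeneous divisorial valuation $w$ on $P$, put
$A(w):=w(dx_1\wedge\dots\wedge dx_N)$. Call $w$ \emph{normalized} if
$w(P_1)=0$. Normalized valuations correspond to valuations over $\bP$, and for
them $A(w)=A_\bP(w)$ and $\sigma(w)=S(-K_\bP;w)$. Adding $a$ times the degree to
$w$ adds $Na$ to both $A(w)$ and $\sigma(w)$. The \emph{center} of $w$ means the
center on $\bP$ of its restriction to $\bC(\bP)$.

\subsection{Stability thresholds}

For a klt Fano variety $X$, the stability threshold is
\[
\delta(X)=\inf_E\frac{A_X(E)}{S(-K_X;E)}.
\]
The variety is K-semistable if and only if $\delta(X)\geq1$
\cite{Fuj19a,Li17,FO18,BJ20}. Suppose that $-K_X=rH$, and let $\delta_l$ be the
infimum of the log canonical thresholds of the $l$-basis type divisors of $H$.
Then $\delta_l>0$ and $\delta_l\to r\delta(X)$ \cite{BJ20}.

\begin{theorem}[\cite{LXZ22,BLZ22}]\label{thm:optimal}
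If $\delta(X)<1$, then $\delta(X)$ is computed by a prime divisor over $X$.
Every such divisor $E$ induces a special test configuration $\cX\to\bA^1_t$ of
$X$. The valuation $\ord_{\cX_0}$ is the Gauss extension of $\ord_E$ in which
$t$ has value one.
\end{theorem}

We need a standard consequence for the full coordinate ring.

\begin{lemma}\label{lem:normal}
Let $X$ be a Fano complete intersection, and let $E$ compute $\delta(X)<1$.
Then $\gr_ER$ is a finitely generated normal domain.
\end{lemma}

\begin{proof}
Take a hyperplane section that does not contain the center of $E$, and let
$\cH\subset\cX$ be the closure of its $\bG_m$-orbit. Then
$\bigoplus_kH^0(\cX,k\cH)$ is the Rees algebra of $R$ for $\ord_E$. Since
$\cX_0$ is prime and principal, $r\cH\sim-K_\cX$. Hence $\cH$ is $\bQ$-Cartier
and ample.

As $\cX$ is klt, $\cO_\cX(k\cH)$ is Cohen--Macaulay
\cite[Corollary 5.25]{KM98}. It therefore restricts to the reflexive sheaf
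$\cO_{\cX_0}(k\cH_0)$. Kawamata--Viehweg vanishing gives $H^1(\cX,k\cH)=0$ for
$k\geq0$. Thus $\gr_ER=\bigoplus_kH^0(\cX_0,k\cH_0)$ is the section ring of an
ample $\bQ$-Cartier divisor on a normal projective variety.
\end{proof}

\section{Variations of valuations}\label{sec:var}

\subsection{Two operations}

Let $G$ be as in Section \ref{sec:sigma}.

\begin{lemma}\label{lem:cut}
Let $w$ and $w'$ be homogeneous divisorial valuations with $w\leq w'$ on $G$,
and let $0\neq\ell\in G_1$. Then $\sigma(w')\geq\sigma(w)+w'(\ell)-w(\ell)$.
\end{lemma}

\begin{proof}
If $\ell^j$ divides $g$, then $w'(g)\geq w(g)+j(w'(\ell)-w(\ell))$. Choose a
basis of $G_k$ compatible with $w$ and with the subspaces $\ell^jG_{k-j}$. The
exponents $j$ of its members add up to $\sum_{j\geq1}N_{k-j}$. Now apply (F2).
\end{proof}

A derivation of $G$ of degree $-1$ is locally nilpotent, so it generates a
$\bG_a$-action.

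\begin{lemma}\label{lem:thicken}
Let $\xi\neq0$ be a derivation of $G$ of degree $-1$. Let $\Omega$ be a nonzero
top form of $\Frac G$ invariant under its $\bG_a$-action. For a homogeneous
divisorial valuation $w$ and $t\in\bQ$, put
\[
w^t(g):=\min_{j\geq0}\big(w(\xi^jg)-jt\big),\qquad
e:=\max\{0,\,t-w(\xi)\}.
\]
Then $w^t$ is a homogeneous divisorial valuation, and
\[
w^t(\Omega)\leq w(\Omega)-e,\qquad \sigma(w^t)\geq\sigma(w)-e.
\]
\end{lemma}

\begin{proof}
Extend $w$ to $G[s]$ by giving $s$ the value $-t$. Then $w^t$ is its pullback
under $\exp(s\xi)\colon G\to G[s]$, so it is a divisorial valuation. The formula
shows that it is homogeneous. If $e=0$, then $w^t=w$. Assume that $e>0$.

The valuations $w$ and $w^t$ agree on $L'=\Frac(\ker\xi)$, and
$w^t(\xi)\geq t$. Choose $y\in\Frac G$ with $\xi y=1$. Then $\Frac G=L'(y)$,
and invariance gives $\Omega=\Omega'\wedge dy$ for a top form $\Omega'$ of
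$L'$. The first inequality follows from Lemma \ref{lem:fibre}.

Let $\deg_\xi g$ be the largest $j$ with $\xi^jg\neq0$. Since
$w(\xi^jg)\geq w(g)+jw(\xi)$, we have $w^t(g)\geq w(g)-e\deg_\xi g$. Choose a
basis $(g_i)$ of $G_k$ compatible with $w$ and with the kernels of the powers
of $\xi$. Then
\[
\sum_i\deg_\xi g_i=\sum_{j\geq1}\operatorname{rank}(\xi^j\colon G_k\to G_{k-j})
\leq\sum_{j\geq1}N_{k-j}.
\]
The second inequality follows from (F2).
\end{proof}

\subsection{An inequality on the ambient space}

From here to the end of Section \ref{sec:proofs}, $X$ is a Fano complete
intersection with $\delta:=\delta(X)<1$. Put
\[
\eta:=\frac{\delta r}{n+1}\in(0,1),\qquad \lambda:=(1-\delta)r>0,\qquad
c_j:=1-\frac{\eta}{d_j},\qquad \Delta:=\sum_jc_jF_j,
\]
where $F_j=(f_j=0)\subset\bP$. These numbers satisfy
\begin{equation}\label{eq:degree}
\deg\Delta+\eta N+\lambda=N.
\end{equation}
For a homogeneous divisorial valuation $w$ on $P$, define
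\[
\Psi(w):=A(w)-\sum_jc_jw(f_j)-\eta\,\sigma(w)-\lambda\,w(P_1).
\]
By \eqref{eq:degree}, adding a multiple of the degree to $w$ does not change
$\Psi(w)$. For normalized $w$ we have
\begin{equation}\label{eq:Psi}
\Psi(w)=(1-\eta)A(w)+\eta\big(A(w)-\sigma(w)\big)-\sum_jc_jw(f_j).
\end{equation}

\begin{proposition}\label{prop:ambient}
\begin{enumerate}
\item If the center of $w$ meets $X_{\sm}$, then $\Psi(w)\geq0$.
\item If $w_1$ and $w_2$ are normalized and centered at distinct points
$p_1,p_2\in X_{\sm}$, then $\Psi(w_i)\geq\frac\lambda2w_i(\fm_{p_i})$ for at
least one $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $0<t'<\eta N$. We claim that for $k\gg0$ the inequality
\begin{equation}\label{eq:level}
A(w)-w(\Delta)\geq t'S_k(w)
\end{equation}
holds for all normalized $w$ whose center meets $X_{\sm}$. Part (1) follows by
letting $k\to\infty$ and $t'\to\eta N$.

Order $\bN^c$ lexicographically, and filter $P_k$ by the ideals
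$(f^\beta:\beta\geq\alpha)$. Since $P$ is free over $\bC[f_1,\dots,f_c]$, the
graded pieces are $f^\alpha R_l$ with $l=k-\sum d_j\alpha_j$. Choose a basis
compatible with this filtration and with $w$. Let $D\sim_\bQ H$ be its basis
type divisor. Each member of the basis has a leading term $f^\alpha g$ with
$0\neq g\in R_l$. Let $a_j$ be the average of $\alpha_j/k$, and let $D_X$ be the
average of $\frac1k\operatorname{div}(g)$.

Near a point $p\in X_{\sm}$ the $F_j$ have simple normal crossings. Apply
inversion of adjunction to $F_1$, then to $F_1\cap F_2$, and so on. It shows
that $(\bP,\Delta+t'D)$ is lc at $p$, provided that $c_j+t'a_j\leq1$ for all $j$
and $(X,t'D_X)$ is lc.

We can write $D_X=\sum_{l\geq1}\mu_lD_l$, where each $D_l$ is a convex
combination of $l$-basis type divisors. The numbers $a_j$ and $\mu_l$ depend
only on $k$. As $k\to\infty$,
\begin{equation}\label{eq:averages}
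a_j=\frac{1}{kN_k}\sum_{i\geq1}N_{k-id_j}\to\frac1{Nd_j},\qquad
\sum_l\mu_l=1-\sum_jd_ja_j\to\frac{n+1}N,
\end{equation}
and $\mu_l\to0$ for each fixed $l$. Hence $c_j+t'a_j<1$ for $k\gg0$. Since
$\delta_l\to\eta(n+1)$, we also have $\sum_lt'\mu_l/\delta_l<1$ for $k\gg0$, so
$(X,t'D_X)$ is lc. As $w(D)=S_k(w)$, this proves \eqref{eq:level}.

Suppose that (2) fails. Choose $t<t'<\eta N$ close to $\eta N$ and $k\gg0$. Let
$D$ now be a $k$-basis type divisor compatible with both $w_1$ and $w_2$. Then
\[
A(w_i)-w_i(\Delta+tD)<\tfrac\lambda2\,w_i(\fm_{p_i})\qquad(i=1,2).
\]
By \eqref{eq:level}, the pair $(\bP,\Delta+tD)$ is klt near $X_{\sm}$. So $p_1$
and $p_2$ are isolated zeros of the multiplier ideal
\[
\cJ=\cJ\big(\bP,\ \Delta+tD,\ (\fm_{p_1}\fm_{p_2})^{\lambda/2}\big).
\]
The sheaf $\fm_{p_1}\fm_{p_2}(2)$ is globally generated, and
$\deg\Delta+t+\lambda<N$ by \eqref{eq:degree}. Nadel vanishing gives
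$H^1(\bP,\cJ)=0$. The constants then surject onto $H^0(\cO_\bP/\cJ)$, which has
dimension at least two. This is a contradiction.
\end{proof}

\subsection{The first variation}

We next differentiate the inequality $\Psi\geq0$ at a valuation where equality
holds.

\begin{proposition}\label{prop:first}
Let $v$ be a normalized divisorial valuation on $P$ with center contained in
$X_{\sm}$ and with $\Psi(v)=0$. Assume that $G=\gr_vP$ is finitely generated and
normal. Write $G_{k,p}$ for its part of degree $k$ and value $p$. Then the
canonical sheaf of $Y=\Spec G$ has a generator $\bar\Omega$. Every divisorial
valuation $w$ on $G$ that is homogeneous for both gradings satisfies
\begin{equation}\label{eq:first}
w(\bar\Omega)-\sum_jc_jw(\bar f_j)-\eta\,\sigma(w)\geq\lambda\,w(G_{1,0}).
\end{equation}
\end{proposition}

\begin{proof}
Rescale so that $v=\ord_F$, and choose $x\in P_1$ with $v(x)=0$. Take a smooth
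model of $\bP$ on which $F$ is a smooth divisor and
$w|_{\bC(F)}=a\ord_{F'}$, for a prime divisor $F'\subset F$ and some $a\geq0$.
Let $\pi,\pi'$ be regular parameters at the generic point of $F'$, with
$F=(\pi=0)$. Let $y_1,\dots,y_{N-3}$ lift a transcendence basis of $\bC(F')$.
Then $\Frac G=\bC(F)(\bar x,\bar\pi)$, and $w$ is a Gauss extension of
$a\ord_{F'}$. Write
\[
\Omega:=dx_1\wedge\dots\wedge dx_N
=\phi\,\dlog x\wedge\dlog\pi\wedge\dlog\pi'\wedge\bigwedge_i\dlog y_i.
\]
Define $\bar\Omega$ by replacing each function on the right by its initial
form.

Let $\cY\to\bA^1_t$ be the spectrum of the extended Rees algebra of $v$. It is
normal, and its central fiber is $Y$. The form $t^{-A(v)}\Omega\wedge dt$ has no
zeros or poles where $t\neq0$. Using the coordinate $\pi/t$, we see that it has
none along $Y$, and that it induces $\bar\Omega$ on $Y$. The morphism
$\cY\to\bA^1$ is smooth along the smooth locus of $Y$. Hence $\bar\Omega$
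generates $\omega_Y$. A generator is unique up to a scalar, because the units of
$G$ are constant.

For small rational $s>0$, let $v_s$ be the homogeneous valuation that is
monomial in $\pi,\pi'$ on $\bC(\bP)$, with
\[
v_s(\pi)=1+sw(\bar\pi),\qquad v_s(\pi')=sa,\qquad v_s(x)=sw(\bar x).
\]
Its center is contained in that of $v$, so $\Psi(v_s)\geq0$. For each fixed
homogeneous $g\in\Frac P$ we have $v_s(g)=v(g)+sw(\bar g)$ once $s$ is small
enough. Apply this to $\phi$, to the $f_j$, and to a basis of $P_1$ compatible
with $v$. For small $s$ we obtain
\[
A(v_s)=A(v)+sw(\bar\Omega),\quad v_s(f_j)=v(f_j)+sw(\bar f_j),\quad
v_s(P_1)=sw(G_{1,0}).
\]

Fix a sufficiently divisible $l$. Choose $g_i\in P_l$ whose initial forms are a
bihomogeneous basis of $G_l$ compatible with $w$. Take $s$ so small that
$v_s(g_i)=v(g_i)+sw(\bar g_i)$ for all $i$. For each $k$, there is a basis of
$G_{kl}$ compatible with $w_l$ that consists of monomials $\bar g^\beta$ with
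$w_l(\bar g^\beta)=\sum\beta_iw(\bar g_i)$. The monomials $g^\beta$ then form a
basis of $P_{kl}$ compatible with $v$. Therefore
$\sigma(v_s)\geq\sigma(v)+s\,\sigma(w_l)$.

The inequality $\Psi(v_s)\geq0=\Psi(v)$ now gives \eqref{eq:first} with
$\sigma(w_l)$ in place of $\sigma(w)$. Let $l\to\infty$ and use (F3).
\end{proof}

\section{Proof of main theorems}\label{sec:proofs}

Let $E$ and $Z$ be as in Theorem \ref{thm:main}. Put $v=\ord_E$ and $b=b_1$. We
regard $v$ as a normalized homogeneous valuation on $R$, and we begin by
extending it to $P$.

Let $O$ be the localization of $P$ at the forms that do not vanish on $Z$.
After renumbering the variables, $f_1,\dots,f_c,x_{c+1},\dots,x_N$ are \'etale
coordinates on $\Spec O$. Let $D_1,\dots,D_c,\theta_{c+1},\dots,\theta_N$ be the
dual derivations. Taylor expansion in the $D_j$ identifies the $I$-adic
completion of $O$ with $(O/I)[[z_1,\dots,z_c]]$, and sends $f_j$ to $z_j$. For
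rational $u\geq b$, put
\[
v_u(g):=\min_{\alpha\in\bN^c}\big(v(D^\alpha g|_X)+u|\alpha|\big).
\]
In these coordinates $v_u$ is the product of $v$ and a monomial valuation in the
$z_j$. Thus
\[
\gr_{v_u}O=\gr_v(O/I)[z_1,\dots,z_c].
\]
The valuation $v_u$ is normalized and divisorial, with center $Z$. Its weights
over $\bP$ are $b_1,\dots,b_n$ together with $c$ copies of $u$. In particular,
\begin{equation}\label{eq:vu}
A(v_u)=A_X(E)+cu,\qquad v_u(f_j)=u.
\end{equation}
The $\theta_i$ act on power series coefficientwise, so $v_u(\theta_i)\geq-b$.
Setting $\theta_i=0$ for $i\leq c$, we have
\begin{equation}\label{eq:chain}
\frac{\partial}{\partial x_i}
=\sum_j\frac{\partial f_j}{\partial x_i}D_j+\theta_i.
\end{equation}

Any lift $\tilde g\in P_k$ of $g\in R_k$ satisfies $v_u(\tilde g)\leq v(g)$.
Call the lift \emph{good} if equality holds. Call $u\geq b$ \emph{admissible} if
every nonzero homogeneous element of $R$ has a good lift.

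\begin{lemma}\label{lem:admissible}
There is a least admissible rational number. If $u$ is admissible, then
$\Psi(v_u)=0$, and $\gr_{v_u}P$ is finitely generated and normal.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:normal}, there are homogeneous $g_1,\dots,g_M\in R$ whose
initial forms generate $\gr_vR$. Every homogeneous $g$ is a linear combination
of monomials in the $g_i$ of value at least $v(g)$. So $u$ is admissible as soon
as each $g_i$ has a good lift. A lift of $g_i$ is good if and only if
\[
v(D^\alpha\tilde g_i|_X)\geq\big\lceil v(g_i)-u|\alpha|\big\rceil
\qquad\text{for all }\alpha\neq0.
\]
Only finitely many $\alpha$ impose a condition, and none does when $u$ is
large. The right hand sides are nonincreasing, right continuous step functions
of $u$ with rational jumps. This proves the first assertion.

Let $u$ be admissible, and put $G=\gr_{v_u}P$. Choose monomials $g^\beta$ whose
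initial forms are a basis of $\gr_vR$, and choose good lifts $\tilde g_i$. The
initial form of $f^\alpha\tilde g^\beta$ is $z^\alpha\bar g^\beta$ plus terms of
higher order in $z$. These initial forms are linearly independent, and there
are $N_k$ of them in degree $k$. So they form a basis of $G$. Hence $G$ is
finitely generated and free over $\bC[z]$, with $G/(z)=\gr_vR$. This quotient is
normal and the $z_j$ have positive degree, so $G$ is normal.

Computing with the basis $f^\alpha\tilde g^\beta$ and using
\eqref{eq:averages}, we get
\[
\sigma(v_u)=(n+1)S(H;E)+u\sum_j\frac1{d_j}.
\]
Since $E$ computes $\delta$, we have $A_X(E)=\eta(n+1)S(H;E)$. Together with
\eqref{eq:vu}, this gives $\Psi(v_u)=0$.
\end{proof}

\begin{proposition}\label{prop:b}
The number $b$ is admissible.
\end{proposition}

\begin{proof}
Let $u$ be the least admissible number, and suppose that $u>b$. Put
$G=\gr_{v_u}P$ and $Y=\Spec G$. The inclusion $G\subset\gr_v(O/I)[z]$ makes
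$\partial_j:=\partial/\partial z_j$ a bihomogeneous rational vector field on
$Y$, of degree $-d_j$.

\emph{Step 1. Some $\partial_j$ does not preserve $G$.}
Suppose that they all do. Then the operator
$\sum_\alpha(-z)^\alpha\partial^\alpha/\alpha!$, which sets $z=0$, preserves
$G$. Hence the generators $\bar g_i$ of $\gr_vR$ lie in $G$. Each is the initial
form of some form $g_i'\in P$. This means that $g_i'|_X$ has initial form
$\bar g_i$, and that
\[
v(D^\alpha g_i'|_X)+u|\alpha|>v(g_i'|_X)\qquad\text{for all }\alpha\neq0.
\]
These inequalities persist when $u$ is slightly decreased. The generators
$g_i'|_X$ then still have good lifts, contrary to the minimality of $u$.

\emph{Step 2. For every $x\in G_{1,0}$, the derivation $x^{d_j-1}\partial_j$
preserves $G$.}
The ring $\bigoplus_kG_{k,0}$ is the homogeneous coordinate ring of $Z$. Let
$h_{ij}$ be the image of $\partial f_j/\partial x_i$ in it. Since $u>b$, formula
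\eqref{eq:chain} shows that $\partial/\partial x_i$ induces on $G$ the
derivation $\sum_jh_{ij}\partial_j$. So these vector fields are regular on $Y$.

Let $D\subset Y$ be a prime divisor. Choose $x_D\in G_{1,0}$ with
$\ord_D(x_D)=\ord_D(G_{1,0})$. The ratios $x/x_D$ define a morphism
$\Spec\cO_{Y,D}\to Z$. As $X$ is smooth at every point of $Z$, the matrix
$(h_{ij}/x_D^{d_j-1})$ has entries in $\cO_{Y,D}$ and has rank $c$ over the
residue field. Therefore $x_D^{d_j-1}\partial_j$ is an $\cO_{Y,D}$-linear
combination of regular vector fields. It follows that $x^{d_j-1}\partial_j$ is
regular along every $D$. Since $G$ is normal, the claim follows.

\emph{Step 3. The contradiction.}
By Step 1 and normality, some $\partial_j$ has a pole along a prime divisor
$D\subset Y$. This divisor is torus invariant, so $w_0=\ord_D$ is
bihomogeneous. We have $w_0(\partial_j)\leq-1$. By Step 2, the integer
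$\mu:=w_0(G_{1,0})=w_0(x_D)$ is positive. Let $\bar\Omega$ be as in Proposition
\ref{prop:first}. Then $w_0(\bar\Omega)=1$. Lemma \ref{lem:cut}, applied to the
trivial valuation and to $w_0$, gives $\sigma(w_0)\geq\mu\geq1$.

The derivation $\xi=x_D^{d_j-1}\partial_j$ of $G$ has degree $-1$. Its
$\bG_a$-action fixes $\bar\Omega$, since the generator is unique up to a scalar
and $\bG_a$ has no nontrivial characters. Apply Lemma \ref{lem:thicken} with
$t=(d_j-1)\mu$, and put $w=w_0^t$. This valuation is bihomogeneous. The number
$e$ of that lemma is $-w_0(\partial_j)\geq1$, so
\[
w(\bar\Omega)\leq1-e,\qquad \sigma(w)\geq1-e.
\]
Now $\xi$ kills $G_{1,0}$ and each $z_i$ with $i\neq j$, while
$\xi z_j=x_D^{d_j-1}$ has value $t$ under $w_0$. Hence $w(G_{1,0})=\mu$, and
$w(z_i)\geq0$ for all $i$. Proposition \ref{prop:first} applies by Lemma
\ref{lem:admissible}. It gives
\[
0<\lambda\mu\leq(1-\eta)(1-e)\leq0,
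\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
By Proposition \ref{prop:b}, $g$ has a lift with $v_b(\tilde g)=v(g)$. By
\eqref{eq:chain}, each $\partial/\partial x_i$ lowers $v_b$ by at most $b$.
Finally, $v(h|_X)\geq v_b(h)$ for every form $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\Psi(v_b)=0$ by Proposition \ref{prop:b} and Lemma
\ref{lem:admissible}.

(1) Put $q=\dim Z$. Let $m\geq\nu(E)$ be the number of weights
$b_i>b-\epsilon$, and let
\[
\Sigma:=\sum_{i=1}^m(b_i-b+\epsilon)\geq\nu(E)\,\epsilon>0.
\]
The sum in the theorem is $\Sigma/\epsilon$. For a general point $p\in Z$, we
will construct a normalized valuation $w_p$ centered at $p$ such that
\begin{equation}\label{eq:goal}
\Psi(w_p)\leq(1-\eta)(q\epsilon-\Sigma),\qquad w_p(\fm_p)\geq\epsilon.
\end{equation}
This suffices. If $q=0$, then \eqref{eq:goal} contradicts Proposition
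\ref{prop:ambient}(1). So $q>0$, and Proposition \ref{prop:ambient}(2) applied
to two general points gives
\[
q-\frac{\Sigma}{\epsilon}\geq\frac{\lambda}{2(1-\eta)}>\frac\lambda2.
\]

\emph{Step 1. Moving the center to $p$.}
Write $v_b=\ord_F$, where $F$ is a prime divisor on a smooth model
$\bP'\to\bP$. Let $y\in F$ be a general point, let $p\in Z$ be its image, and let
$\pi$ be a local equation of $F$. Choose a linear form $x$ with $x(p)\neq0$.
Choose linear forms $\ell_1,\dots,\ell_q$ such that the $s_i=\ell_i/x$ are
regular parameters of $Z$ at $p$. The morphism $F\to Z$ is smooth at $y$, so
$\pi,s_1,\dots,s_q$ are part of a regular system of parameters at $y$.

Let $v'$ be the normalized valuation that is monomial in these parameters, with
values $1,\epsilon,\dots,\epsilon$. Then $v'\geq v_b$ on $P$. Raise the values of
the $s_i$ from $0$ to $\epsilon$ one at a time, and apply Lemma \ref{lem:cut} at
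each stage. We obtain
\begin{equation}\label{eq:step1}
A(v')=A(v_b)+q\epsilon,\qquad \sigma(v')\geq\sigma(v_b)+q\epsilon.
\end{equation}
The ideal $\fm_p$ is generated by the $s_i$ and by the ideal of $Z$ in $\bP$.
The latter has $v_b$-value at least $\min\{\ord_E(I_Z),b\}\geq\epsilon$. Hence
$v'(\fm_p)\geq\epsilon$.

\emph{Step 2. Choosing the translations.}
Identify $\bC^N$ with the space of constant vector fields on $\Spec P$. Let
$T\subset\bC^N$ be the subspace of those $\xi$ with $(\xi f_j)(p)=0$ for all $j$.
It has codimension $c$. We claim that there are $\xi_1,\dots,\xi_m\in T$ with
\begin{equation}\label{eq:step2}
v'(\xi_1\wedge\dots\wedge\xi_m)\leq-(b_1+\dots+b_m).
\end{equation}

We work on the birational model $\bP'\times\bG_m$ of $\Spec P$, where the last
coordinate is $x$. The sum of the $m+c$ largest weights of $v_b$ is
$B=cb+b_1+\dots+b_m$. For $\tau\in\bigwedge^{m+c}\bC^N$, the polyvector fields
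$\pi^B\tau$ are therefore regular sections of the exterior power of the tangent
bundle logarithmic along $F$, near $\{y\}\times\bG_m$. As $y$ is general, they
do not all vanish there.

Extend a basis of $T$ to a basis of $\bC^N$. Then some wedge product $\tau$ of
$m+c$ basis vectors has $\pi^B\tau$ nonvanishing there. Passing to a frame that
is also logarithmic along the $s_i$ divides each coefficient by a monomial in
the $s_i$. Hence $v'(\tau)\leq-B$. At least $m$ factors of $\tau$ lie in $T$.
Call $m$ of them $\xi_1,\dots,\xi_m$.

Each of the other $c$ factors $\xi$ has $v'(\xi)\geq-b$. Indeed, $\pi^b\xi$ is
regular and logarithmic along $F$, and
$v'(\xi s_i/s_i)\geq-\epsilon\geq-b$. This proves \eqref{eq:step2}.

\emph{Step 3. Translating.}
Apply Lemma \ref{lem:thicken} successively to $\xi_1,\dots,\xi_m$, starting
from $v'$, with $t=\epsilon-b$ and $\Omega=dx_1\wedge\dots\wedge dx_N$. The
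result is
\[
w_p(g)=\min_{\alpha\in\bN^m}\big(v'(\xi^\alpha g)+(b-\epsilon)|\alpha|\big).
\]
This valuation is normalized. Since $b-\epsilon\geq\epsilon$, it satisfies
$w_p(\fm_p)\geq\epsilon$. Lemma \ref{lem:thicken} and \eqref{eq:step1} give
\begin{equation}\label{eq:beta}
A(w_p)-\sigma(w_p)\leq A(v')-\sigma(v')\leq A(v_b)-\sigma(v_b).
\end{equation}

The valuations $w_p$ and $v'$ agree on the common kernel of the $\xi_i$, and
$w_p(\xi_i)\geq\epsilon-b$ for each $i$. By Lemma \ref{lem:fibre},
\eqref{eq:step2} and \eqref{eq:step1},
\begin{equation}\label{eq:A}
A(w_p)\leq A(v')-\Sigma=A(v_b)+q\epsilon-\Sigma.
\end{equation}

It remains to check that the orders of the equations have not dropped:
\begin{equation}\label{eq:f}
w_p(f_j)\geq b=v_b(f_j).
\end{equation}
In the formula for $w_p(f_j)$, the term with $\alpha=0$ is at least $b$. The
terms with $|\alpha|=1$ are at least $\epsilon+(b-\epsilon)$, because $\xi_if_j$
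vanishes at $p$. The remaining terms are at least $2(b-\epsilon)\geq b$.

Substitute \eqref{eq:beta}, \eqref{eq:A} and \eqref{eq:f} into \eqref{eq:Psi}.
Since $\Psi(v_b)=0$, we obtain \eqref{eq:goal}. This proves part (1).

(2) Projective space is K-semistable, so $A(v_b)\geq\sigma(v_b)$. By
\eqref{eq:Psi} and \eqref{eq:vu}, the equality $\Psi(v_b)=0$ then implies
$(1-\eta)(A_X(E)+cb)\leq b\sum_jc_j$. That is,
\[
A_X(E)\leq\frac{\eta}{1-\eta}\,b\sum_j\Big(1-\frac1{d_j}\Big).
\]
Finally, $\eta<r/(n+1)$ and $n+1-r=\sum_j(d_j-1)$. Hence
$\eta/(1-\eta)<r/\sum_j(d_j-1)$, which gives part (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:crit}]
The ``only if'' direction is the valuative criterion. Conversely, suppose that
$X$ is K-unstable. Theorem \ref{thm:optimal} provides a divisor $E$ computing
$\delta(X)<1$. It satisfies both conditions by Theorem \ref{thm:main}, and
$A_X(E)<S(-K_X;E)$.
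\end{proof}

\section{Applications}\label{sec:appl}

We combine Theorem \ref{thm:main} with the finiteness of tangencies of smooth
complete intersections.

\begin{proof}[Proof of Theorem \ref{thm:hyperplanes}]
Let $U$ be the space of linear forms with $\ord_E(\ell)\geq b_1$. They vanish on
$Z$, so differentiation gives a map $U\otimes\cO_Z\to\Omega^1_X(1)|_Z$. Let
$\rho$ be its generic rank.

A regular $1$-form of value at least $b_1$ reduces, over $\bC(E)$, into the span
of the $\nu(E)$ basis vectors whose elementary divisor has value $b_1$. The
differentials of the elements of $U$ are such forms. Hence $\rho\leq\nu(E)$, and
$\rho<\dim Z$ by Theorem \ref{thm:main}.

Suppose that $\dim U>\rho$. Consider the pairs $(p,[\ell])\in Z\times\bP(U)$
such that $(\ell=0)$ is tangent to $X$ at $p$. They form a set of dimension at
least
\[
\dim Z+\dim U-\rho-1>\dim\bP(U).
\]
Some hyperplane is then tangent to $X$ along a curve. This is impossible,
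because every hyperplane section of a smooth nondegenerate complete
intersection has at most isolated singularities \cite[Remark 7.5]{FL81}. Hence
$\dim U=\rho$, which proves both assertions.
\end{proof}

The inequality $\nu(E)<\dim Z$ can fail when $\delta(X)=1$.

\begin{example}
Let $k\geq2$, and let $X$ be the smooth quadric
\[
x_1y_1+\dots+x_ky_k+t_1^2+\dots+t_l^2=0,\qquad l\geq1.
\]
Give the $x_i$, $t_i$ and $y_i$ the weights $0$, $1$ and $2$ respectively. This
one-parameter subgroup preserves $X$, so the associated divisor $E$ computes
$\delta(X)=1$. Its center is $Z=(y=t=0)\cong\bP^{k-1}$. At a general point of
$Z$, the equation eliminates one of the $y_i$. Thus $b_1=2$ and
$\nu(E)=k-1=\dim Z$.
\end{example}

\begin{remark}\label{rem:gap}
To deduce that all smooth Fano complete intersections are K-semistable, one
would have to exclude the divisors left in Corollary \ref{cor:crit}. In
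\eqref{eq:goal}, moving the center to a point costs $\epsilon\dim Z$, and the
translations recover $\Sigma$. For the remaining divisors the cost can exceed
the gain. We do not know a variation that handles them.
\end{remark}

\begin{thebibliography}{CDG26}

\bibitem[AGP06]{AGP06}
C.~Arezzo, A.~Ghigi, and G.~P. Pirola,
\emph{Symmetries, quotients and K\"ahler--Einstein metrics},
J. Reine Angew. Math. \textbf{591} (2006).

\bibitem[AZ22]{AZ22}
H.~Abban and Z.~Zhuang,
\emph{K-stability of Fano varieties via admissible flags},
Forum Math. Pi \textbf{10} (2022).

\bibitem[AZ23]{AZ23}
H.~Abban and Z.~Zhuang,
\emph{Seshadri constants and K-stability of Fano manifolds},
Duke Math. J. \textbf{172} (2023).

\bibitem[BC11]{BC11}
S.~Boucksom and H.~Chen,
\emph{Okounkov bodies of filtered linear series},
Compos. Math. \textbf{147} (2011).

\bibitem[BJ20]{BJ20}
H.~Blum and M.~Jonsson,
\emph{Thresholds, valuations, and K-stability},
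Adv. Math. \textbf{365} (2020).

\bibitem[BLZ22]{BLZ22}
H.~Blum, Y.~Liu, and C.~Zhou,
\emph{Optimal destabilization of K-unstable Fano varieties via stability
thresholds}, Geom. Topol. \textbf{26} (2022).

\bibitem[BoJ21]{BoJ21}
S.~Boucksom and M.~Jonsson,
\emph{A non-Archimedean approach to K-stability, I}, arXiv:2107.11221.

\bibitem[CDG26]{CDG26}
L.~Campo, K.~DeVleming, and T.~Duarte Guerreiro,
\emph{K-stability of complete intersections}, arXiv:2608.09293.

\bibitem[Don02]{Don02}
S.~K. Donaldson,
\emph{Scalar curvature and stability of toric varieties},
J. Differential Geom. \textbf{62} (2002).

\bibitem[FL81]{FL81}
W.~Fulton and R.~Lazarsfeld,
\emph{Connectivity and its applications in algebraic geometry},
Lecture Notes in Math. \textbf{862}, Springer, 1981.

\bibitem[FO18]{FO18}
K.~Fujita and Y.~Odaka,
\emph{On the K-stability of Fano varieties and anticanonical divisors},
Tohoku Math. J. \textbf{70} (2018).

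\bibitem[Fuj19a]{Fuj19a}
K.~Fujita,
\emph{A valuative criterion for uniform K-stability of $\bQ$-Fano varieties},
J. Reine Angew. Math. \textbf{751} (2019).

\bibitem[Fuj19b]{Fuj19b}
K.~Fujita,
\emph{K-stability of Fano manifolds with not small alpha invariants},
J. Inst. Math. Jussieu \textbf{18} (2019).

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori,
\emph{Birational geometry of algebraic varieties},
Cambridge University Press, 1998.

\bibitem[Li17]{Li17}
C.~Li,
\emph{K-semistability is equivariant volume minimization},
Duke Math. J. \textbf{166} (2017).

\bibitem[Liu22]{Liu22}
Y.~Liu,
\emph{K-stability of cubic fourfolds},
J. Reine Angew. Math. \textbf{786} (2022).

\bibitem[LX19]{LX19}
Y.~Liu and C.~Xu,
\emph{K-stability of cubic threefolds},
Duke Math. J. \textbf{168} (2019).

\bibitem[LX26]{LX26}
K.~Liu and H.~Xu,
\emph{K\"ahler--Einstein metrics on quartic hypersurfaces}, arXiv:2611.38927.

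\bibitem[LXZ22]{LXZ22}
Y.~Liu, C.~Xu, and Z.~Zhuang,
\emph{Finite generation for valuations computing stability thresholds and
applications to K-stability}, Ann. of Math. \textbf{196} (2022).

\bibitem[LZ22]{LZ22}
Y.~Liu and Z.~Zhu,
\emph{Equivariant K-stability under finite group action},
Internat. J. Math. \textbf{33} (2022), arXiv:2001.10557.

\bibitem[Tem16]{Tem16}
M.~Temkin,
\emph{Metrization of differential pluriforms on Berkovich analytic spaces},
in Nonarchimedean and tropical geometry, Springer, 2016.

\bibitem[Tia97]{Tia97}
G.~Tian,
\emph{K\"ahler--Einstein metrics with positive scalar curvature},
Invent. Math. \textbf{130} (1997).

\bibitem[XZ26a]{XZ26a}
C.~Xu and Z.~Zhuang,
\emph{Open problems in K-stability of Fano varieties}, arXiv:2601.15576.

\bibitem[XZG26]{XZ26b}
C.~Xu, Z.~Zhuang, and H.~Guenancia,
\emph{Stable degeneration, non-degenerate forms, and Kaledin's conjecture},
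arXiv:2606.02401.

\bibitem[Zhu20]{Zhu20}
Z.~Zhuang,
\emph{Birational superrigidity and K-stability of Fano complete intersections
of index 1}, Duke Math. J. \textbf{169} (2020).

\bibitem[Zhu21]{Zhu21}
Z.~Zhuang,
\emph{Optimal destabilizing centers and equivariant K-stability},
Invent. Math. \textbf{226} (2021).

\end{thebibliography}
\end{document}
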